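\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Large-amplitude waves in Newton's cradle]{Travelling waves of arbitrary amplitude in Newton's cradle: global branches and their folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newton's cradle is modelled by a chain of linear pendula coupled by unilateral contact forces. James proved that it carries periodic travelling waves of small amplitude, with frequency $\omega$ close to $1$. We remove the smallness assumption and show that the global picture differs from the local one. For every wavenumber $q\in(0,\pi]$ and every monotone superlinear contact law, waves with one crest per period exist if and only if $\omega>1$. They are symmetric, and one connected branch contains all amplitudes and all such frequencies. For Hertz's law with exponent $\alpha>1$, the wave is unique if $q$ is close to $\pi$ or if $\omega-1\leq c\,q^{1-1/\alpha}$. This exponent is sharp, because the branch folds back when $q$ is small: it contains at least three waves of each frequency between $1+C\,q^{1-1/\alpha}$ and $\omega_*-o(1)$. The critical frequency $\omega_*$ is explicit, and is about $1.19$ for spherical beads. As $q\to0$, the three waves approach a smooth long wave, the same wave with a narrow peak on its crest, and a train of solitary waves.
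\end{abstract}

\maketitle

\section{\label{intro}Introduction and main results}

A row of touching beads, each hanging from its own string, responds to a disturbance in two ways. Gravity pulls every bead back with a linear force, and two neighbours repel each other when they are compressed. For a compression $s$, Hertz's theory gives a force $s_+^\alpha$, where $s_+=\max(s,0)$ and $\alpha=3/2$ for spheres. Gravity therefore dominates in weak motions and contact in strong ones. We study how periodic travelling waves pass from the first regime to the second.

We use the model of \cite{james},
\begin{equation}\label{nc}
\ddot x_n+x_n=f(x_{n-1}-x_n)-f(x_n-x_{n+1}),\qquad n\in\mathbb Z .
\end{equation}
The contact force is related to the potential $V$ of that paper by $f(s)=-V'(-s)$. We assume throughout that
\begin{equation}\label{hyp}
\begin{gathered}
f \text{ is continuous and nondecreasing},\qquad f(s)=o(s)\text{ as }s\to0,\\
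f=0\text{ on }(-\infty,0],\qquad f>0\text{ on }(0,\infty).
\end{gathered}
\end{equation}
A periodic travelling wave is a solution $x_n(t)=u(\omega t-qn)$, where $u\in C^2(\mathbb R)$ is $2\pi$-periodic and $\omega>0$. The beads do not interact when $q=0$, and the symmetry $x_n\to-x_{-n}$ changes the sign of $q$, so we take $q\in(0,\pi]$. With the notation $\delta v(\xi)=v(\xi+\frac q2)-v(\xi-\frac q2)$, the profile equation is
\begin{equation}\label{ad}
\omega^2u''+u=\delta f(r),\qquad r=\delta u .
\end{equation}
Here $r$ is the compression between neighbours. We call the wave \emph{single-crested} if $r$ is not constant and some period splits into an interval where $r$ is nonincreasing and one where it is nondecreasing. Waves that differ by a translation in $\xi$ are identified.

For forces behaving like $s_+^\alpha$ near $0$, the main theorem of James \cite{james} gives, for each $q$ and each sufficiently small $a>0$, a wave $u=a\sin\xi+O(a^\alpha)$ with
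\begin{equation}\label{dps}
\omega^2-1=c_\alpha\big(2\sin\tfrac q2\big)^{\alpha+1}a^{\alpha-1}+o(a^{\alpha-1}),\qquad
c_\alpha=\frac2\pi\int_0^{\pi/2}\cos^{\alpha+1}t\,dt .
\end{equation}
The leading term is predicted by the discrete $p$-Schr\"odinger equation. The removal of the smallness assumption is proposed in \cite{james} as an open problem.

Later work justified the envelope equation over long times \cite{bdj} and studied breathers \cite{jkc}. Garc\'ia-Azpeitia \cite{ga} obtained global branches of periodic solutions in finite rings, but under the assumption that the coupling has nonzero stiffness at rest. For Hertzian contacts his result is local and concerns standing waves. The chain without strings has solitary waves \cite{fw,mackay,ep}, and its periodic waves were constructed near $q=\pi$ and continued numerically in \cite{james2}. Variational and topological methods give periodic waves of large amplitude in many lattices \cite{fv,pankov,makita}. The closest results to ours are those of Herrmann, who finds unimodal waves in convex Fermi--Pasta--Ulam chains \cite{h1} and in Klein--Gordon chains with linear coupling \cite{h2}. These methods do not tell how the waves of \cite{james} continue, or when a wave is determined by $q$ and $\omega$.

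Our first result gives the exact range of existence.

\begin{theorem}\label{thm1}
Assume \eqref{hyp} and let $q\in(0,\pi]$.

{\rm(i)} Every single-crested wave has $\omega>1$. After a translation, $u$ is odd and concave on $[0,\pi]$, and $r$ is even and nonincreasing on $[0,\pi]$. The amplitude $a=\frac2\pi\int_0^\pi u\sin\xi\,d\xi$ is then positive, and
\begin{equation}\label{disp}
\frac4\pi\sin\frac q2\,\sin\frac q4\;f\Big(\frac{qa}8\Big)\ \leq\ a\,(\omega^2-1)\ \leq\ \frac4\pi\sin\frac q2\;f(5a).
\end{equation}

{\rm(ii)} There is a connected set $\Gamma_q$ of pairs $(\omega,u)\in[1,\infty)\times C^0_{\rm per}$, made of $(1,0)$ and of such waves, which contains a wave of every amplitude $a>0$. If $f(s)/s\to\infty$ as $s\to\infty$, it contains a wave of every frequency $\omega>1$.
\end{theorem}

The branch $\Gamma_q$ starts with the waves of \cite{james} (remark \ref{remJ}). Relation \eqref{dps} suggests that $\omega$ simply increases along it. Our main result shows that this is false for long waves. Let $f(s)=s_+^\alpha$ with $\alpha>1$, and set
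\begin{equation}\label{omstar}
\omega_*=\frac{2\pi}{\pi+2I_\alpha},\qquad
I_\alpha=\int_0^1\frac{(1-t^{\alpha-1})\,dt}{\sqrt{\frac{\alpha-1}{\alpha+1}-t^2+\frac{2}{\alpha+1}t^{\alpha+1}}} .
\end{equation}
We shall see that $1<\omega_*<2$. One has $I_2=3-\sqrt3$ and $I_3=\sqrt2$, while $\omega_*\approx1.19$ for $\alpha=3/2$. We call a wave \emph{supersonic} if its velocity $\omega/q$ is everywhere at least the local sound velocity $\sqrt{f'(r)}$.

\begin{theorem}\label{thm2}
Let $f(s)=s_+^\alpha$ with $\alpha>1$. There are constants $c_1,C_1>0$ and $q_1\in(0,\pi)$, depending only on $\alpha$, with the following properties.

{\rm(i)} There is exactly one single-crested wave with parameters $(q,\omega)$ if $q_1\leq q\leq\pi$ and $\omega>1$. The same holds if $0<q\leq\pi$ and
$$1<\omega\leq1+c_1\,q^{1-1/\alpha}.$$

{\rm(ii)} For each $\eta>0$ there is $q_\eta>0$ such that, if $0<q<q_\eta$ and
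$$1+C_1\,q^{1-1/\alpha}\leq\omega\leq\omega_*-\eta,$$
then $\Gamma_q$ contains at least three distinct waves of frequency $\omega$.

{\rm(iii)} For $0<q<q_\eta$, there is exactly one supersonic single-crested wave of each frequency $\omega\in(1,\omega_*-\eta]$, and it lies on $\Gamma_q$. There is none with $\omega\geq\omega_*+\eta$.
\end{theorem}

Thus, for small $q$, the frequency along $\Gamma_q$ climbs to about $\omega_*$, falls back almost to $1$, and only then goes to infinity. To describe the profiles, we use the rescaled compression
\begin{equation}\label{scal}
y=(q/\omega)^{2/(\alpha-1)}\,r .
\end{equation}
A wave is supersonic exactly when $y\leq m$, where $m=\alpha^{-1/(\alpha-1)}$. In section \ref{reduced} we construct even profiles $y_\omega$, $1<\omega\leq\omega_*$, solving the reduced equation
\begin{equation}\label{red}
\omega^2\,(y-y_+^\alpha)''+y=0 .
\end{equation}
We say that a family of waves \emph{concentrates} as $q\to0$ if two conditions hold. First, $|y(\xi)|\leq C(\theta^{\xi/q}+q)$ on $[0,\pi]$, with $C$ and $\theta<1$ independent of $q$. Second, every sequence $q\to0$ has a subsequence along which $y(qs)$ converges locally uniformly to a solitary wave of the chain without strings, that is, to a nonzero decaying solution of
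\begin{equation}\label{sol}
S''(s)=f(S(s+1))-2f(S(s))+f(S(s-1)).
\end{equation}

\begin{theorem}\label{thm3}
Let $f(s)=s_+^\alpha$ with $\alpha>1$, fix $\omega\in(1,\omega_*)$ and let $q\to0$. The three waves of theorem \ref{thm2} can be chosen so that
\begin{itemize}
\item $y^{(1)}\to y_\omega$ uniformly;
\item $y^{(2)}\to y_\omega$ uniformly on compact subsets of $(0,\pi]$, whereas $y^{(2)}(0)>m>y_\omega(0)$;
\item $y^{(3)}$ concentrates.
\end{itemize}
For fixed $\omega>\omega_*$, every family of single-crested waves concentrates.
\end{theorem}

A similar picture is known in another setting. Equation \eqref{red} is a one-sided version of the travelling wave equation for the generalized reduced Ostrovsky equation, whose smooth waves end at a peaked one \cite{gp}. For the full Ostrovsky equation, approximate waves made of long arcs and narrow solitons were constructed in \cite{ggs}, and Boyd and Chen \cite{bc} found a fold with three coexisting shapes by numerical and asymptotic means. We know of no earlier result of this kind for \eqref{nc}.

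For theorem \ref{thm1} we adapt the invariant cones of \cite{h1,h2} and combine them with the Leray--Schauder continuation principle and a reflection argument. The main ingredient of theorems \ref{thm2} and \ref{thm3} is a set of estimates valid for all single-crested waves, uniformly in $\omega$ and in small $q$. They determine the frequency on two hypersurfaces which the branch has to cross. The three waves then come from connectedness, and no uniqueness or nondegeneracy property of the solitary wave is needed.

Section \ref{reduced} introduces the reduced equation and section \ref{proof1} proves theorem \ref{thm1}. Section \ref{compare} compares the lattice with the reduced equation. Theorems \ref{thm2} and \ref{thm3} are proved in section \ref{proof2}, and section \ref{conclu} lists some remaining questions.

\section{\label{reduced}The reduced equation for long waves}

We first write \eqref{ad} in a form that has a formal limit as $q\to0$, and then solve the limit equation. Functions of $\xi$ are $2\pi$-periodic and $\|\cdot\|$ is the supremum norm.

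\subsection{Formal derivation and elementary properties}

Let
$$Bv(\xi)=\frac1q\int_{\xi-q/2}^{\xi+q/2}v,\qquad \Lambda=B^2 .$$
Then $\delta v=q(Bv)'$, and $\Lambda$ is convolution on $\mathbb R$ with the probability density $q^{-2}(q-|\xi|)_+$. For real $k$,
$$\Lambda e^{ik\xi}=\sigma(kq)\,e^{ik\xi},\qquad \sigma(t)=\Big(\frac{\sin(t/2)}{t/2}\Big)^2,$$
and $4/\pi^2\leq\sigma\leq1$ on $[0,\pi]$. We write
$$\langle v\rangle=\frac2\pi\int_0^\pi v\sin\xi\,d\xi,\qquad [v]=\frac2\pi\int_0^\pi v\cos\xi\,d\xi,\qquad \rho(\xi)=\min(\xi,\pi-\xi).$$
Let $\cC$ be the cone of continuous even functions that are nonincreasing on $[0,\pi]$. Let $\cP$ be the cone of continuous odd functions that are nonnegative on $[0,\pi]$. The following facts are standard, see \cite{h1,h2}.

\begin{lemma}\label{cones}
The operator $-\delta$ maps $\cC$ into $\cP$. The operators $B$ and $\Lambda$ preserve $\cC$ and $\cP$.
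\end{lemma}

\begin{proof}
An element of $\cC$ is a nondecreasing function of $\cos\xi$, and
$$\cos(\xi-\tfrac q2)-\cos(\xi+\tfrac q2)=2\sin\tfrac q2\,\sin\xi\geq0\quad\text{on }[0,\pi].$$
This gives the first claim. Since $(Bv)'=\delta v/q$, the operator $B$ preserves $\cC$. Any $p\in\cP$ equals $-v'$ for some $v\in\cC$, so $Bp=-\delta v/q\in\cP$.
\end{proof}

Applying $\delta$ to \eqref{ad} gives
\begin{equation}\label{adr}
\omega^2r''+r=q^2(\Lambda f(r))'' .
\end{equation}
When $f(s)=s_+^\alpha$, the scaling \eqref{scal} turns this into
\begin{equation}\label{sys}
y=\Lambda f(y)+z,\qquad z''=-\nu y,\qquad \nu=\omega^{-2},
\end{equation}
where the first identity defines $z$. If $y$ varies slowly on the scale $q$, then $\Lambda$ is formally the identity and we obtain \eqref{red}. If instead $y(\xi)=S(\xi/q)$ and $z$ is negligible, we obtain
\begin{equation}\label{solint}
S(s)=\int_{-1}^1(1-|t|)\,f(S(s+t))\,dt .
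\end{equation}
This is the integral form of \eqref{sol} used in \cite{ep}.

\subsection{Smooth and peaked periodic solutions}

We shall use two classical properties of hard springs.

\begin{lemma}\label{spring}
Let $g$ be continuous on $[0,z_1]$ and $C^1$ on $[0,z_1)$, with $g(0)=0$ and $0<g(s)<sg'(s)$ on $(0,z_1)$. For $z_0\in(0,z_1]$, the problem
$$z''+g(z)=0,\qquad z(0)=z_0,\quad z'(0)=0$$
has a unique solution up to its first zero $b=b(z_0)$, and $b(z_0)$ is strictly decreasing. If $z_0<z_1$, the only solution of
$$\zeta''+g'(z)\zeta=0,\qquad\zeta'(0)=\zeta(b)=0$$
is $\zeta=0$.
\end{lemma}

\begin{proof}
We have $z'<0$ on $(0,b]$. Conservation of energy therefore determines $z$ by quadrature, and
\begin{equation}\label{time}
b(z_0)=\int_0^1\Big(2\int_t^1\frac{g(z_0s)}{z_0}\,ds\Big)^{-1/2}dt .
\end{equation}
This decreases strictly because $g(s)/s$ increases strictly.

Suppose that $\zeta\neq0$. The function $z'$ solves the same linear equation and has no zero in $(0,b]$. By Sturm's separation theorem, $\zeta$ has no zero in $(0,b)$. This contradicts
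$$0=(\zeta z'-\zeta'z)\Big|_0^b=\int_0^b\big(zg'(z)-g(z)\big)\zeta .\qedhere$$
\end{proof}

Let $\phi(s)=s-s_+^\alpha$ and $z_*=\phi(m)$. The map $\phi$ is an increasing homeomorphism from $(-\infty,m]$ onto $(-\infty,z_*]$, and we denote its inverse by $\phi^{-1}$. For $y\leq m$, equation \eqref{red} is equivalent to
\begin{equation}\label{redz}
z''+\nu\,\phi^{-1}(z)=0,\qquad z=\phi(y)\leq z_* .
\end{equation}

\begin{lemma}\label{lred}
Let $\nu\geq0$. Equation \eqref{redz} has a nonconstant solution in $\cC\cap C^2$ if and only if $\nu=\omega^{-2}$ with $1<\omega\leq\omega_*$. This solution $z_\omega$ is unique, and $z_\omega(0)=z_*$ if and only if $\omega=\omega_*$.
\end{lemma}

\begin{proof}
A nonconstant periodic solution requires $\nu=\omega^{-2}>0$. Then $\phi^{-1}(z)$ has zero mean, so $z_0=z(0)\in(0,z_*]$. The function $g=\phi^{-1}$ satisfies the assumptions of lemma \ref{spring} on $[0,z_*]$, because
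$$\frac{g(z)}z=\frac1{1-y^{\alpha-1}}<\frac1{1-\alpha y^{\alpha-1}}=g'(z)\quad\text{for }z=\phi(y),\ 0<y<m .$$
The solution first vanishes at $\xi=\omega\,b(z_0)$. It then solves $z''+\nu z=0$ and reaches its minimum after a further time $\omega\pi/2$. It defines an element of $\cC\cap C^2$ exactly when
$$\omega\,\big(b(z_0)+\tfrac\pi2\big)=\pi .$$
Since $g(s)\geq s$, dominated convergence in \eqref{time} shows that $b$ is continuous and that $b(0^+)=\pi/2$. The substitution $z=\phi(mt)$ in the energy integral gives $b(z_*)=I_\alpha$. As $b$ decreases strictly, $z_0\mapsto\omega$ is an increasing bijection from $(0,z_*]$ onto $(1,\omega_*]$.
\end{proof}

In particular $0<I_\alpha<\pi/2$, that is, $1<\omega_*<2$. We set $y_\omega=\phi^{-1}(z_\omega)$. For $\omega<\omega_*$ this profile is $C^1$ and $y_\omega(0)<m$. The profile $y_{\omega_*}$ has a corner at height $m$.

\section{\label{proof1}Proof of theorem \ref{thm1}}

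In this section $f$ only satisfies \eqref{hyp}. We construct the branch among odd concave profiles, and then show that this class contains all single-crested waves.

\subsection{Fixed point problem for concave profiles}

Let $\cK$ be the set of continuous odd functions $U$ that are concave on $[0,\pi]$ and satisfy $\langle U\rangle=1$. Such a function vanishes at $0$ and $\pi$, so $\|U\|\rho/\pi\leq U\leq\|U\|$ on $[0,\pi]$. Since $\langle\rho\rangle=\langle1\rangle=4/\pi$, it follows that
\begin{equation}\label{conc}
\rho/4\leq U\leq\pi^2/4\quad\text{on }[0,\pi].
\end{equation}
Hence $\cK$ is a bounded, closed and convex subset of $C^0_{\rm per}$.

For $U\in\cK$, the derivative $U'$ is integrable, even and nonincreasing on $(0,\pi)$. The argument of lemma \ref{cones} gives $\delta U'\leq0$ almost everywhere on $(0,\pi)$. Thus $\delta U\in\cC$, and $f(a\,\delta U)\in\cC$ for $a>0$. Put
$$h(a,U)=U-a^{-1}\delta f(a\,\delta U)\quad(a>0),\qquad h(0,U)=U .$$
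This map is continuous on $[0,\infty)\times\cK$ because $f(s)=o(s)$. Lemma \ref{cones} gives $h-U\in\cP$, so $h\in\cP$ and $\langle h\rangle\geq1$.

Let $G$ be the inverse of $-d^2/d\xi^2$ on odd functions. It maps $\cP$ to functions that are concave on $[0,\pi]$, and $\langle Gh\rangle=\langle h\rangle$. Therefore
$$T(a,U)=Gh(a,U)/\langle h(a,U)\rangle$$
maps $[0,\infty)\times\cK$ continuously into $\cK$. For $a>0$, we have $U=T(a,U)$ if and only if $u=aU$ solves \eqref{ad} with $\omega^2=\langle h(a,U)\rangle$.

\subsection{\label{branch}The global branch}

We use the Leray--Schauder continuation principle in the following form \cite{ls,browder}. Let $\cK$ be a nonempty bounded closed convex subset of a Banach space, and let $T:[0,A]\times\cK\to\cK$ be continuous with relatively compact range. Then $\{(a,U):U=T(a,U)\}$ contains a connected set that meets both $\{a=0\}$ and $\{a=A\}$.

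In our case $T([0,A]\times\cK)$ is bounded in $C^2$, so the principle applies for every $A$. The only fixed point at $a=0$ is $U=\sin$. The component of $(0,\sin)$ in the set of all fixed points therefore projects onto $[0,\infty)$. We define $\Gamma_q$ as its image under the continuous map $(a,U)\mapsto(\langle h\rangle^{1/2},aU)$.

Now let $u=aU$, with $a>0$ and $U\in\cK$, be any solution of \eqref{ad}. For $0\leq\xi\leq q/4$ we have $r(\xi)=u(\frac q2+\xi)+u(\frac q2-\xi)$. Also $r(\pi-\frac q2)=-u(\pi-q)\leq0$. With \eqref{conc}, this gives
\begin{equation}\label{rb}
r\leq5a,\qquad r\geq qa/8\ \text{ on }[0,\tfrac q4],\qquad r\leq0\ \text{ on }[\pi-\tfrac q2,\pi].
\end{equation}
In particular $r\in\cC$ is not constant, and the wave is single-crested. The first harmonic of \eqref{ad} reads
$$a(\omega^2-1)=2\sin\frac q2\;[f(r)]=\frac4\pi\sin\frac q2\int_0^{f(r(0))}\sin\ell(t)\,dt,$$
where $\ell(t)$ is the length of $\{\xi\in[0,\pi]:f(r(\xi))>t\}$. By \eqref{rb}, $q/4\leq\ell(t)\leq\pi-q/2$ for $0<t<f(qa/8)$. This proves \eqref{disp}.

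If $f(s)/s\to\infty$, then \eqref{disp} shows that $\omega$ is unbounded on $\Gamma_q$. By connectedness it takes every value in $[1,\infty)$, which proves part (ii).

\begin{remark}\label{remJ}
Suppose that $f$ also satisfies the local assumptions of \cite{james}. For small $a$, \eqref{disp} gives $\omega^2-1=O(a^{\alpha-1})$, and the higher harmonics of \eqref{ad} give $\|u-a\sin\|=O(a^\alpha)$. The contraction argument of \cite[section 3.2]{james} yields uniqueness among odd profiles with these bounds. Hence, for small $a$, our waves are time translates of those of \cite{james}.
\end{remark}

\subsection{Symmetries}

To finish part (i), consider an arbitrary single-crested wave. Since $r$ has zero mean, it takes both signs.

\emph{Step 1: $\omega>1$.} By \eqref{adr}, the function $v=(1-\omega^2)r+4\sin^2(\frac q2)f(r)$ has no first harmonic. Suppose that $\omega\leq1$. Then $v$ is a nondecreasing function of $r$ and is not constant. If $\bar v$ is its mean, the set $\{v>\bar v\}$ is an arc, with some centre $\xi_0$ and half-length $\ell\in(0,\pi)$. The product $(v-\bar v)(\cos(\xi-\xi_0)-\cos\ell)$ is nonnegative, and positive on this arc. Yet its integral vanishes, a contradiction.

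\emph{Step 2: $r$ has an axis of symmetry.} We use moving planes, see \cite{bp} for related arguments on nonlocal dispersive equations. Put
$$R_\lambda(\xi)=r(\lambda+\xi)-r(\lambda-\xi),\qquad E=\{\lambda\in\mathbb R:R_\lambda\in\cP\}.$$
The set $E$ is closed. Let us show that it is not empty. For $\min r<t<\max r$, the arcs $\{r>t\}$ lift to nested intervals of length less than $2\pi$. Their centres $\xi_t$ therefore differ by less than $\pi$. If $\lambda=\inf_t\xi_t$, then for $\xi\in[0,\pi]$
$$\cos(\lambda+\xi-\xi_t)-\cos(\lambda-\xi-\xi_t)=2\sin(\xi_t-\lambda)\sin\xi\geq0 .$$
So $r(\lambda-\xi)>t$ implies $r(\lambda+\xi)>t$, and $\lambda\in E$.

Let $\lambda\in E$ be such that $R_\lambda\neq0$. The function $\Phi(\xi)=f(r(\lambda+\xi))-f(r(\lambda-\xi))$ lies in $\cP$, and \eqref{adr} gives
$$\omega^2R_\lambda=q^2\Lambda\Phi+GR_\lambda\geq GR_\lambda\geq c\rho\quad\text{on }[0,\pi]$$
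for some $c>0$, because $GR_\lambda$ is concave and nonzero. The map $\lambda\mapsto R_\lambda$ is continuous in $C^1$, and every $R_\lambda$ vanishes at $0$ and $\pi$. Hence $\lambda$ is interior to $E$.

If no $R_\lambda$ vanished identically, we would get $E=\mathbb R$. This is impossible, since $R_{\lambda+\pi}(\xi)=-R_\lambda(\pi-\xi)$. So $r$ is even after a translation. The centres $\xi_t$ then lie in $\pi\mathbb Z$, hence coincide. Translating by $\pi$ if necessary, we obtain $r\in\cC$.

\emph{Step 3: concavity.} Now $p=-\delta f(r)\in\cP$ and $-\omega^2u''=u+p$. Since $\omega>1$, this equation has a unique periodic solution. As $G$ has norm $1$ in $L^2$, that solution is $u=\sum_{j\geq1}\omega^{-2j}G^jp$. Hence $u\in\cP$, and $u''\leq0$ on $[0,\pi]$. Thus $a>0$ and $u/a\in\cK$, and section \ref{branch} gives \eqref{disp}. Theorem \ref{thm1} is proved.

\section{\label{compare}Comparison of the reduced equation and Newton's cradle}

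From now on $f(s)=s_+^\alpha$. The letters $c,C$ denote positive constants that depend only on $\alpha$. Let $\cS_q$ be the set of pairs $(\nu,y)$ obtained by \eqref{scal} from single-crested waves, translated as in theorem \ref{thm1}. Such a pair solves \eqref{sys}, with $0<\nu<1$ and $y\in\cC\cap C^2$ nonzero and of zero mean. It determines the wave, since \eqref{ad} determines $u$ from $r$ when $\omega>1$. We measure the crest and the bulk of the wave by
$$M=y(0),\qquad \beta=\int_0^\pi|y|=2\int_0^\pi y_+ ,$$
and we write $H=\Lambda f(y)$. Then $H\in\cC$ and $0\leq H\leq f(M)$.

\subsection{Uniform estimates}

The function $P(\xi)=\int_0^\xi y$ is concave on $[0,\pi]$, vanishes at both ends and has maximum $\beta/2$. Hence $\beta\rho/(2\pi)\leq P\leq\beta/2$. Moreover $z'=-\nu P$, and $p=-f'(y)y'$ lies in $\cP$. Differentiating \eqref{sys} gives
\begin{equation}\label{slope}
-y'=\Lambda p+\nu P\geq\Lambda p+\frac{\nu\beta}{2\pi}\,\rho\quad\text{on }[0,\pi],\qquad\|z'\|\leq\frac\beta2 .
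\end{equation}
The first harmonic of \eqref{sys} and the identity $[y]=\langle P\rangle$ give
\begin{equation}\label{harm}
(1-\nu)\,[y]=\sigma(q)\,[f(y)],\qquad \frac{2\beta}{\pi^2}\leq[y]\leq\frac{2\beta}\pi .
\end{equation}
Finally $[f(y)]=\langle p\rangle\leq f'(M)\,[y]$ and $z(0)=M-H(0)$, so that
\begin{equation}\label{crest}
1-\nu\leq f'(M),\qquad \phi(M)\leq z(0).
\end{equation}

The next lemma says that $y$ can exceed $m$ appreciably only within a distance $O(q)$ of the crest.

\begin{lemma}\label{sonic}
If $(\nu,y)\in\cS_q$ and $q\leq\ell\leq\pi/2$, then $f'(y(\ell))\leq1/\sigma(\pi q/\ell)$.
\end{lemma}

\begin{proof}
Let $\psi\in\cP$ equal $\sin(\pi\xi/\ell)$ on $[0,\ell]$ and vanish on $[\ell,\pi]$. Then $\psi\geq\sin(\pi\xi/\ell)$ on $[-\ell,2\ell]$. As $q\leq\ell$, we get $\Lambda\psi\geq\sigma(\pi q/\ell)\psi$ on $[0,\ell]$. The same holds on $[\ell,\pi]$ because $\Lambda\psi\in\cP$. By \eqref{slope} and the symmetry of $\Lambda$,
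$$\int_0^\pi(-y')\psi\ \geq\ \int_0^\pi p\,\Lambda\psi\ \geq\ \sigma(\pi q/\ell)\,f'(y(\ell))\int_0^\pi(-y')\psi .$$
The integral on the left is positive by \eqref{slope}.
\end{proof}

\begin{lemma}\label{bounds}
Let $\theta=\frac{\alpha+1}{2\alpha}<1$. There is $q_0>0$ such that, for all $q\leq q_0$ and $(\nu,y)\in\cS_q$,
\begin{gather}
M\leq C,\qquad\|z\|\leq C\beta,\qquad\|y'\|\leq C/q,\label{b1}\\
|y(\xi)|\leq C(\theta^{\xi/q}+\beta)\quad\text{on }[0,\pi],\label{b2}\\
(1-\nu)\,\beta\leq C(q+\beta^\alpha).\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
Since $y\in\cC$,
\begin{equation}\label{shift}
H(\xi)\leq f(y(\xi-q))\quad\text{for }q\leq\xi\leq\pi .
\end{equation}
Lemma \ref{sonic} gives $y(q)\leq C$. Hence $\beta\leq C(1+qM)$, and $H\leq C$ on $[2q,\pi]$. The mean of $z$ is minus the mean $\bar H$ of $H$. Using \eqref{slope} and $H(0)\leq M+\|z\|$, we find
$$\|z\|\leq\bar H+\pi\beta/2\leq C(1+qM+q\|z\|).$$
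For small $q$ it follows that $\|z\|\leq C(1+qM)$.

Next, $H'=q^{-1}\delta Bf(y)$ and $0\leq Bf(y)\leq(Bf(y))(0)\leq2H(0)$. The last inequality holds because the kernel of $\Lambda$ is at least $1/(2q)$ on $[-\frac q2,\frac q2]$. Therefore
\begin{equation}\label{lip}
\|H'\|\leq2H(0)/q .
\end{equation}
If $q_0$ is small and $M$ exceeds a suitable constant, then $\|z\|\leq M/8$, so $7M/8\leq H(0)\leq9M/8$. By \eqref{lip}, $y\geq H(0)/2-\|z\|\geq M/4$ on $[-\frac q4,\frac q4]$. The kernel of $\Lambda$ gives this interval a mass greater than $1/4$, so
$$\tfrac14(M/4)^\alpha\leq H(0)\leq9M/8 .$$
This proves $M\leq C$, and hence $\beta\leq C$. Now $f(y)\leq Cy_+$, so $\bar H\leq C\beta$ and $\|z\|\leq C\beta$. The bound on $y'$ follows from \eqref{lip} and \eqref{slope}.

Choose $L\geq1$ with $\sigma(\pi/L)\geq2/(\alpha+1)$, and take $q_0\leq\pi/(2L)$. By lemma \ref{sonic}, $f(y)=y_+f'(y)/\alpha\leq\theta y_+$ on $[Lq,\pi]$. Then \eqref{shift} gives
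$$y_+(\xi)\leq\theta\,y_+(\xi-q)+C\beta\quad\text{for }(L+1)q\leq\xi\leq\pi .$$
Iterating this inequality, and using $y\geq z\geq-C\beta$, we obtain \eqref{b2}. Consequently $[f(y)]\leq C(q+\beta^\alpha)$, and \eqref{b3} follows from \eqref{harm}.
\end{proof}

We have $\phi(M)\geq(1-1/\alpha)M$ when $0\leq M\leq m$. By \eqref{crest} and \eqref{b1}, supersonic waves with $q\leq q_0$ therefore satisfy
\begin{equation}\label{super}
c\,(1-\nu)^{1/(\alpha-1)}\leq M\leq C\beta .
\end{equation}

\subsection{The long wave limit}

\begin{lemma}\label{limit}
Let $q_j\to0$ and $(\nu_j,y_j)\in\cS_{q_j}$. Assume that $\nu_j\to\nu\in[0,1]$ and $\liminf\beta_j>0$. Then $\nu=\omega^{-2}$ with $1<\omega\leq\omega_*$. Moreover $z_j\to z_\omega$ uniformly, and $y_j\to y_\omega$ uniformly on compact subsets of $(0,\pi]$.
\end{lemma}

\begin{proof}
By lemma \ref{bounds}, the $y_j$ are uniformly bounded and the $z_j$ are bounded in $C^2$. By the theorems of Helly and Ascoli, along a subsequence $y_j\to y$ pointwise and $z_j\to z\in\cC$ in $C^1$. Then $z'(\xi)=-\nu\int_0^\xi y$. The function $y$ is nonincreasing on $[0,\pi]$, has zero mean, and $\int_0^\pi|y|>0$. Lemma \ref{sonic}, with $\ell$ fixed, shows that $y\leq m$ on $(0,\pi]$.

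For $\xi\in(0,\pi)$, small $\varepsilon>0$ and large $j$,
$$f(y_j(\xi+\varepsilon))\leq H_j(\xi)\leq f(y_j(\xi-\varepsilon)).$$
Hence $z=\phi(y)$, that is $y=\phi^{-1}(z)$, at the points of continuity of $y$. Since $y$ is monotone and $\phi^{-1}(z)$ is continuous, this identity holds on all of $(0,\pi)$. So $z$ is a nonconstant $C^2$ solution of \eqref{redz}, and lemma \ref{lred} identifies $\nu$ and $z=z_\omega$.

We have $y_\omega<0$ near $\pi$, so $H_j(\pi)=0$ for large $j$ and $y_j(\pi)\to z_\omega(\pi)=y_\omega(\pi)$. Pointwise convergence of monotone functions to a continuous one is uniform on compact intervals. As the limit does not depend on the subsequence, the whole sequence converges.
\end{proof}

\section{\label{proof2}Proof of theorems \ref{thm2} and \ref{thm3}}

We first produce the three waves and describe them. The uniqueness statements come afterwards.

\subsection{\label{three}Coexistence of three waves}

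Set $\beta_q=q^{1/\alpha}$, the value of $\beta$ that balances the two terms on the right of \eqref{b3}.

\begin{lemma}\label{walls}
There is $C_1>0$ such that, for each $\eta>0$ and all sufficiently small $q$, every element of $\cS_q$ satisfies the following.

{\rm(a)} If $M=m$, then $\omega>\omega_*-\eta$ and $\beta>\beta_q$.

{\rm(b)} If $\beta=\beta_q$, then $\omega<1+C_1q^{1-1/\alpha}$.

{\rm(c)} If $\omega\geq\omega_*+\eta$, then $M>m$ and $\beta<\beta_q$.
\end{lemma}

\begin{proof}
(a) If $M=m$, then $\beta\geq c$ by \eqref{super}, and $z(0)\geq z_*$ by \eqref{crest}. By lemmas \ref{limit} and \ref{lred}, $\omega\to\omega_*$ along any sequence of such waves with $q\to0$.

(b) In this case \eqref{b3} gives $1-\nu\leq Cq^{1-1/\alpha}$.

(c) By lemma \ref{limit}, $\beta\to0$ along any sequence of such waves with $q\to0$. Since $1-\nu\geq1-\omega_*^{-2}$, estimate \eqref{b3} then gives $\beta\leq Cq<\beta_q$, and \eqref{super} excludes $M\leq m$.
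\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}\,(ii)]
Let $q$ be as in lemma \ref{walls}, and fix $\omega_0$ with $1+C_1q^{1-1/\alpha}\leq\omega_0\leq\omega_*-\eta$. The functions $\omega$, $M$ and $\beta$ are continuous on $\Gamma_q$. Consider the closed subsets of $\Gamma_q$
\begin{align*}
E_1&=\{M\leq m,\ \omega\leq\omega_0\},\\
E_2&=\{M\leq m\}\cup\{\beta\geq\beta_q,\ \omega\geq\omega_0\},\\
E_3&=\{M\geq m,\ \beta\leq\beta_q,\ \omega\geq\omega_0\}.
\end{align*}
The point $(1,0)$ belongs to $E_1$ and $E_2$, but not to $E_3$. By (c), a point of $\Gamma_q$ with $\omega\geq\omega_*+\eta$ belongs to $E_3$, but not to $E_1$ or $E_2$. Since $\Gamma_q$ is connected, each $E_i$ contains a point that is not interior to $E_i$ in $\Gamma_q$. We call its profile $y^{(i)}$.

On $E_1$, (a) excludes $M=m$. Hence $y^{(1)}$ has $\omega=\omega_0$ and $M<m$.

By (a), all points with $M\leq m$ are interior to $E_2$. At the other points of $E_2$, (b) excludes $\beta=\beta_q$. Hence $y^{(2)}$ has $\omega=\omega_0$, $M>m$ and $\beta>\beta_q$.

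On $E_3$, (a) excludes $M=m$ and (b) excludes $\beta=\beta_q$. Hence $y^{(3)}$ has $\omega=\omega_0$, $M>m$ and $\beta<\beta_q$.

These inequalities show that the three waves are distinct.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm3}]
Consider first any sequence of supersonic waves with $q_j\to0$ and $\omega_j\to\omega\in(1,\omega_*)$. By \eqref{super}, lemma \ref{limit} applies. Since $M_j\leq m$ and $\phi(M_j)\leq z_j(0)\to\phi(y_\omega(0))$, we have $\limsup M_j\leq y_\omega(0)$. Monotonicity gives $\liminf M_j\geq y_\omega(0)$. Therefore
\begin{equation}\label{unif}
y_j\to y_\omega\quad\text{uniformly on }[0,\pi].
\end{equation}
This covers $y^{(1)}$.

For fixed $\omega>1$, estimate \eqref{b3} shows that $\beta\to0$ forces $\beta=O(q)$. As $y^{(2)}$ has $\beta>q^{1/\alpha}$, its $\beta$ stays away from $0$, and lemma \ref{limit} gives the claim.

The wave $y^{(3)}$ satisfies $M>m$ and $\beta<\beta_q$. By lemma \ref{walls}\,(c), so does every wave of fixed frequency $\omega>\omega_*$ when $q$ is small. In both cases $\beta=O(q)$, and \eqref{b2} is the required pointwise bound. By \eqref{b1}, the functions $y(qs)$ are uniformly Lipschitz and $z\to0$. Along a subsequence they converge locally uniformly to a solution $S$ of \eqref{solint}, with $S(0)\geq m$ and $|S(s)|\leq C\theta^{|s|}$. Differentiating twice gives \eqref{sol}.
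\end{proof}

\subsection{Uniqueness near the pendulum frequency}

The next lemma is a version of the Lyapunov--Schmidt argument of \cite{james}. Its smallness condition bears on $M$ rather than on $a$.

\begin{lemma}\label{small}
There is $M_0>0$, depending only on $\alpha$, such that for each $q\in(0,\pi]$ and $\nu\in(0,1)$ at most one $(\nu,y)\in\cS_q$ has $M\leq M_0$.
\end{lemma}

\begin{proof}
For $k\geq1$, the cosine coefficients of \eqref{sys} satisfy
\begin{equation}\label{four}
y_k=\sigma(kq)\Big(1+\frac\nu{k^2-\nu}\Big)f(y)_k .
\end{equation}
Thus $y=A\cos\xi+Qf(y)$, where $A=[y]$ and $Q$ is this multiplier restricted to $k\geq2$. The operator $\Lambda$ has norm $1$ in the supremum norm, and $\sum_{k\geq2}(k^2-1)^{-1}<\infty$. Hence $\|Q\|\leq C$, uniformly in $q$ and $\nu$.

It follows that $|A-M|\leq CM^\alpha\leq M/2$ if $M_0$ is small. Write $y=A(\cos+v)$, $\varepsilon=A^{\alpha-1}$ and $J(v)=[f(\cos+v)]$. Then $\|v\|\leq C\varepsilon\leq CM_0^{\alpha-1}$ and
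$$v=\varepsilon\,Qf(\cos+v),\qquad 1-\nu=\sigma(q)\,\varepsilon J(v).$$
The functional $J$ is Lipschitz near $0$, and $J(0)=c_\alpha>0$. For two solutions with the same $q$ and $\nu$, the first equation gives $\|v-\tilde v\|\leq C|\varepsilon-\tilde\varepsilon|$. The second gives $|\varepsilon-\tilde\varepsilon|\leq CM_0^{\alpha-1}\|v-\tilde v\|$. The solutions therefore coincide if $M_0$ is small.
\end{proof}

To prove the second assertion of theorem \ref{thm2}\,(i), it is enough to show that
\begin{equation}\label{gap}
M>M_0\quad\Longrightarrow\quad1-\nu\geq c\,q^{1-1/\alpha},
\end{equation}
because $1-\nu\leq2(\omega-1)$. For $q\geq q_0$ this follows from \eqref{disp}, since $M\leq Ca$ by \eqref{rb}. So let $q\leq q_0$ and $M>M_0$. We may assume that $1-\nu$ is below any given constant, and in particular that $\nu\geq1/2$.

Put $w=(y-y_+(\pi/2))_+$ on $[0,\pi/2]$. The product $\big(f(y)-f(y(\pi/2))\big)\cos\xi$ is nonnegative on $[0,\pi]$, and $f$ is superadditive on $[0,\infty)$. Hence
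\begin{equation}\label{low}
[f(y)]\geq\frac2\pi\int_0^{\pi/2}w^\alpha\cos\xi\,d\xi .
\end{equation}
If $y(\pi/2)\leq0$, then $\int_0^{\pi/2}w=\beta/2$. Otherwise $\int_0^{\pi/2}w=\int_0^{\pi/2}\xi\,(-y')\,d\xi\geq c\beta$ by \eqref{slope}. Since $w$ and $\cos$ are both nonincreasing, Chebyshev's integral inequality gives $\int_0^{\pi/2}w\cos\xi\,d\xi\geq c\beta$. Jensen's inequality in \eqref{low} then gives $[f(y)]\geq c\beta^\alpha$. By \eqref{harm},
$$\beta\leq C(1-\nu)^{1/(\alpha-1)} .$$

We may therefore assume that $y_+(\pi/2)\leq\beta/\pi\leq M_0/4$. As $\|y'\|\leq C/q$, we get $w\geq M_0/4$ on an interval $[0,cq]$. Now \eqref{low} gives $[f(y)]\geq cq$, and \eqref{harm} yields
$$cq\leq(1-\nu)\beta\leq C(1-\nu)^{\alpha/(\alpha-1)} .$$
This is \eqref{gap}.

\subsection{Uniqueness of supersonic waves}

We now prove theorem \ref{thm2}\,(iii). Nonexistence is lemma \ref{walls}\,(c). Existence follows from the argument with $E_1$ in section \ref{three}, which applies to every $\omega_0\in(1,\omega_*-\eta]$.

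Suppose that uniqueness fails for arbitrarily small $q$. Then there are $q_j\to0$, frequencies $\omega_j\to\omega\in[1,\omega_*-\eta]$, and distinct supersonic waves $y_j,\tilde y_j$ with parameters $(q_j,\omega_j)$. If $\omega=1$, lemma \ref{limit} gives $\beta_j,\tilde\beta_j\to0$. Then $M_j,\tilde M_j\to0$ by \eqref{super}, contrary to lemma \ref{small}.

If $\omega>1$, both sequences converge uniformly to $y_\omega$ by \eqref{unif}. The differences $d_j=y_j-\tilde y_j$ and $\zeta_j=z_j-\tilde z_j$ satisfy
$$d_j=\Lambda(\mu_jd_j)+\zeta_j,\qquad\zeta_j''=-\nu_jd_j,\qquad\mu_j=\int_0^1f'(\tilde y_j+t\,(y_j-\tilde y_j))\,dt .$$
Here $\mu_j\to f'(y_\omega)$ uniformly and $\|f'(y_\omega)\|<1$, so $\|d_j\|=O(\|\zeta_j\|)$. Divide $d_j$ and $\zeta_j$ by $\|\zeta_j\|$. Along a subsequence, $\zeta_j\to\zeta\neq0$ in $C^1$ and $d_j\to d$ weakly in $L^2$. The operator $\Lambda$ is symmetric and tends strongly to the identity, so $d=f'(y_\omega)d+\zeta$. Thus $\zeta$ is an even periodic solution of
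$$\zeta''+g'(z_\omega)\zeta=0,\qquad g=\nu\phi^{-1}.$$
Let $b$ be the zero of $z_\omega$ in $(0,\pi)$. On $[b,\pi]$, both $\zeta$ and $z_\omega$ solve $v''+\nu v=0$ with $v'(\pi)=0$. Hence $\zeta(b)=0$, which contradicts lemma \ref{spring}.

\begin{remark}
For small $q$, the supersonic wave depends continuously on $\omega\in(1,\omega_*-\eta]$, by uniqueness and compactness. This family cannot be extended continuously in $\omega$, among single-crested waves, as far as $\omega_*+\eta$. Indeed, the argument of section \ref{three} would apply to the graph of the extension, completed by $(1,0)$, and would give three points on it with the same frequency. So the continuation in frequency of the waves of \cite{james} stops at $\omega_*+o(1)$ as $q\to0$.
\end{remark}

\subsection{Uniqueness near binary oscillations}

It remains to prove the first assertion of theorem \ref{thm2}\,(i). We use the reduction to a single oscillator at $q=\pi$, as in \cite{james,james2}, together with a scaling that makes the range of frequencies compact.

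Let $q\in[\pi/2,\pi]$ and $Y=(1-\nu)^{-1/(\alpha-1)}y$. By \eqref{four}, $Y=L_{q,\nu}f(Y)$, where $L_{q,\nu}$ multiplies the $k$th cosine coefficient by
$$\kappa_0=0,\qquad\kappa_1=\sigma(q),\qquad\kappa_k=\frac{4\sin^2(kq/2)}{q^2}\,\frac{1-\nu}{k^2-\nu}\quad(k\geq2).$$
Since $\kappa_k\leq C/k^2$, this operator is compact on continuous even functions and is norm continuous in $(q,\nu)\in[\pi/2,\pi]\times[0,1]$. Moreover $Y(0)^{\alpha-1}=q^2r(0)^{\alpha-1}/(\omega^2-1)$. So \eqref{disp} and \eqref{rb} give $c\leq Y(0)\leq C$.

Suppose that there are distinct solutions $Y_j,\tilde Y_j$ with parameters $(q_j,\nu_j)$, where $q_j\to\pi$. Along a subsequence $\nu_j\to\nu\in[0,1]$, and the two solutions converge uniformly to solutions $Y,\tilde Y\in\cC$ of $Y=L_{\pi,\nu}f(Y)$ that are positive at $0$. We claim that $Y=\tilde Y$, and that
\begin{equation}\label{lin}
\zeta=L_{\pi,\nu}\big(f'(Y)\zeta\big)
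\end{equation}
has no nonzero even solution.

If $\nu=1$, then $Y=A\cos\xi$ with $\sigma(\pi)c_\alpha A^{\alpha-1}=1$, which fixes $A$. A solution of \eqref{lin} is a multiple of $\cos\xi$ and satisfies $\zeta=\alpha\zeta$, so it vanishes.

If $\nu<1$, the range of $L_{\pi,\nu}$ contains only odd harmonics. Hence $Y$, $\tilde Y$ and $\zeta$ change sign under a shift by $\pi$, and they vanish at $\pi/2$. On $[0,\pi/2]$, where $Y\geq0$, the equations become
$$Y''+g(Y)=0,\qquad\zeta''+g'(Y)\zeta=0,\qquad g(s)=\nu s+\frac{2(1-\nu)}{\pi^2}s^\alpha .$$
By concavity, $\pi/2$ is the first zero of $Y$, and likewise of $\tilde Y$. Lemma \ref{spring} gives $Y=\tilde Y$ and $\zeta=0$, and the claim is proved.

Now $\zeta_j=(Y_j-\tilde Y_j)/\|Y_j-\tilde Y_j\|$ satisfies $\zeta_j=L_{q_j,\nu_j}(\mu_j\zeta_j)$, with $\mu_j\to f'(Y)$ uniformly. By compactness, a subsequence converges to a solution of \eqref{lin} of norm $1$. This contradiction completes the proof of theorem \ref{thm2}.

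\section{\label{conclu}Conclusion}

The small travelling waves of Newton's cradle lie on branches that reach every amplitude and every frequency above that of the pendula. Near $q=\pi$, the frequency determines the wave. For long waves it does so up to a distance of order $q^{1-1/\alpha}$ from $\omega=1$, which is $q^{1/3}$ for spherical beads, and this order cannot be improved. Beyond it, smooth waves coexist with trains of solitary waves, until the smooth waves disappear near $\omega_*$.

This agrees with the simulations reported in \cite{james} for $\alpha=3/2$ and $q=\pi/5$. A sinusoidal initial profile keeps its shape there at the nominal frequency $1.1$ and loses it at $1.5$, and $\omega_*\approx1.19$ lies between these values. The agreement is only indicative, since our thresholds $q_\eta$ and $q_1$ come from compactness arguments and are not explicit.

Several questions remain open. We have not shown that $\Gamma_q$ is a curve for every $q$, that there are exactly three waves in the range of theorem \ref{thm2}\,(ii), or that long waves with $\omega>\omega_*$ are unique. The largest wavenumber at which a fold occurs is unknown. Finally, we have not studied stability, which will decide whether the coexistence can be observed as hysteresis in a driven cradle.

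\end{document}
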